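\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\Cmax{\mathcal{C}^n_{\rm max}}
\def\hpi{\widehat\pi}
\def\Bin{\mathrm{Bin}}
\def\KL{\mathrm{KL}}

\title[Exact moderate deviations in sparse random graphs]{A tilted exploration approach to the sparse Erd\H{o}s--R\'enyi random graphs: exact moderate deviations through the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We compute the Laplace transform of the component counts of $G(n,c/n)$ near the origin, with an error that is uniform in $n$ and in $c$ across the phase transition. This gives a joint moderate deviation principle for all bounded linear statistics of the component sizes, at every $c>0$ and at every scale $1\ll a_n\ll\sqrt n$. It also gives the tail probabilities and the joint point probabilities up to a factor $1+o(1)$ in the whole moderate range. An explicit correction appears near the critical point. The largest component is treated with the same precision whenever $(c-1)^3n\to\infty$.

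\bigskip
\hrule
\tableofcontents
\hrule
\bigskip

\section{Introduction and main results}

In the random graph $G(n,c/n)$, each pair among $n$ vertices is an edge with probability $c/n$, independently of the other pairs. Let $\Cmax$ be the size of its largest component, $t_n(k)$ the number of its components of size $k$, and $C_n$ the total number of components. For a bounded function $f:\N^+\to\R$, put
\[
F_n(f):=\sum_{k\ge1}f(k)\,t_n(k).
\]
Both $t_n(k)$ and $C_n$ are of this form. By the work of Erd\H{o}s and R\'enyi~\cite{ER}, $t_n(k)/n$ and $\Cmax/n$ converge in probability to
\[
h_c(k):=\frac{k^{k-2}c^{k-1}e^{-kc}}{k!}\qquad\text{and}\qquad \rho:=1-\frac Tc,
\]
where $T=T(c)\le1$ solves $Te^{-T}=ce^{-c}$. Central limit theorems are due to Stepanov~\cite{St1} and Pittel~\cite{Pi}. Large deviations were studied in~\cite{St2,BGJ,OC,Pu,AKP}.

Moderate deviation principles (MDPs) concern fluctuations of size $a_n\sqrt n$ with $1\ll a_n\ll\sqrt n$. Puhalskii~\cite{Pu} proved the MDP in this range for $C_n$ when $c>0$, and for $\Cmax$ when $c>1$; see also Ameskamp and L\"owe~\cite{AL}. Sun~\cite{Sun} recovered these results for $c\ne1$ from a conditioned compound Poisson process, and obtained the MDP for each $t_n(k)$. Her theorem assumes $c\neq1$ and $a_n\gg\sqrt{\log n}$. Yu and Sun~\cite{YS} extended her method to graphs with several vertex types. All these results describe only the logarithm of the probabilities, to leading order.

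Finer results are available for particular statistics. Stein's method gives Cram\'er-type bounds for degree counts~\cite{Ra} and local limit theorems for $t_n(1)$~\cite{RR}. When $c\to1$ and $(c-1)^3n\to\infty$, Pittel and Wormald~\cite{PW} proved a local limit theorem for $\Cmax$, and Bollob\'as and Riordan~\cite{BR} bounded its tails up to a constant in the exponent. Large deviations near the critical point are the subject of~\cite{Pu,ABP}.

This paper removes both restrictions from the theorem of~\cite{Sun}, treats all the statistics $F_n(f)$ jointly, and replaces logarithmic asymptotics by asymptotic equivalents. The parameter $c$ may approach $1$ at any speed.

\subsection{Presentation of the results}
Write $\|f\|=\sup_k|f(k)|$ and $\langle f,h\rangle=\sum_kf(k)h(k)$. For $\|f\|$ small, let $b=b(c,f)$ be the unique solution close to $c$ of
\begin{equation}\label{defb}
c=b\Big(1+\sum_{k\ge1}(e^{f(k)}-1)\,kh_b(k)\Big),
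\end{equation}
and set
\begin{gather*}
\Lambda_c(f):=\frac bc\sum_{k\ge1}(e^{f(k)}-1)h_b(k)+\log\frac cb-\frac{c-b}{c}-\frac{(c-b)^2}{2c},\\
\Pi_n(f):=\exp\Big(\frac14\sum_{k\le\eta^{-2}}\frac{e^{f(k)}-1}{k}\Big),\qquad \eta:=\max\{|b-1|,n^{-1/3}\},\\
\Sigma_c(f,g):=\sum_k f(k)g(k)h_c(k)+(c-1)\sum_kf(k)kh_c(k)\sum_kg(k)kh_c(k).
\end{gather*}
Fix linearly independent bounded functions $g_1,\dots,g_d$ and put
\[
X_n:=(F_n(g_i))_{i\le d},\qquad \bar\alpha:=(\langle g_i,h_c\rangle)_{i\le d},\qquad \Sigma:=(\Sigma_c(g_i,g_j))_{i,j\le d}.
\]
By Lemma~\ref{smooth} below, $\Sigma$ is positive definite, and for $\alpha$ near $\bar\alpha$ there is a unique small $s\in\R^d$ at which $s\mapsto\Lambda_c(\sum s_ig_i)$ has gradient $\alpha$. For this $s$ we define
\[
f_\alpha:=\sum_i s_ig_i,\qquad I(\alpha):=s\cdot\alpha-\Lambda_c(f_\alpha).
\]
All these quantities depend on $n$ when $c$ does. Let $\overline\Phi$ be the tail function of the standard Gaussian law.

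\begin{theorem}\label{main}
Let $c=c_n$ converge to a limit $c_\infty\in(0,\infty)$, and let $\Sigma_\infty=\lim\Sigma$.
\begin{enumerate}
\item[(a)] For any $1\ll a_n\ll\sqrt n$, the vectors $(X_n-n\bar\alpha)/(a_n\sqrt n)$ satisfy the MDP in $\R^d$ with speed $a_n^2$ and rate function $x\mapsto\frac12x\cdot\Sigma_\infty^{-1}x$.
\item[(b)] Let $d=1$, $0\le x\ll\sqrt n$ and $\alpha=\bar\alpha+x\sqrt{\Sigma/n}$. Then
\[
\P(X_n\ge n\alpha)\sim\overline\Phi(x)\,e^{x^2/2-nI(\alpha)}\,\Pi_n(f_\alpha).
\]
\item[(c)] Suppose that the coordinates of $X_n$ are chosen among $C_n,t_n(1),t_n(2),\dots$ If $n\alpha\in\Z^d$ and $\alpha-\bar\alpha\to0$, then
\[
\P(X_n=n\alpha)\sim\frac{e^{-nI(\alpha)}\,\Pi_n(f_\alpha)}{\sqrt{(2\pi n)^d\det\Sigma}}.
\]
\end{enumerate}
The factor $\Pi_n(f_\alpha)$ tends to $1$ if $c_\infty\ne1$, or if $|\alpha-\bar\alpha|\ll1/\log n$, or if $d=1$ and $c=1$ for all $n$.
\end{theorem}

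Lower tails follow from (b) by changing the sign of $g_1$. Since $nI(\alpha)=x^2/2+O(x^3/\sqrt n)$, the tail in (b) is equivalent to $\overline\Phi(x)$ for $x\ll n^{1/6}$.

For the largest component, define
\[
v_c:=\frac{\rho(1-\rho)}{(1-T)^2},\qquad J(r):=r\log\frac{r}{1-e^{-cr}}+(1-r)\log\frac{1-r}{e^{-cr}}.
\]

\begin{theorem}\label{giant}
Let $c=c_n>1$ be bounded, with $(c-1)^3n\to\infty$.
\begin{enumerate}
\item[(a)] If $k\sim\rho n$, then $\P(\Cmax=k)\sim(2\pi nv_c)^{-1/2}e^{-nJ(k/n)}$.
\item[(b)] If $0\le x\ll\sqrt{(c-1)^3n}$, then
\[
\P\big(\pm(\Cmax-\rho n)\ge x\sqrt{nv_c}\big)\sim\overline\Phi(x)\exp\Big(\frac{x^2}2-nJ\big(\rho\pm x\sqrt{v_c/n}\big)\Big).
\]
In particular, $(\Cmax-\rho n)/(a_n\sqrt{nv_c})$ satisfies the MDP with speed $a_n^2$ and rate function $x^2/2$ whenever $1\ll a_n\ll\sqrt{(c-1)^3n}$.
\item[(c)] Let $X_n$ be as in Theorem~\ref{main}(c), and let $X'$ be the same vector for $G(n-k,c/n)$. If $k\sim\rho n$, $n\alpha\in\Z^d$ and $|\alpha-\bar\alpha|\ll c-1$, then
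\[
\P(\Cmax=k,\ X_n=n\alpha)\sim\P(\Cmax=k)\,\P\big(X'=n\alpha-(g_i(k))_{i\le d}\big).
\]
The last factor is given by Theorem~\ref{main}(c).
\end{enumerate}
\end{theorem}

For fixed $c$, the rate function of $(\Cmax-\rho n)/(a_n\sqrt n)$ is thus $x^2/(2v_c)$. This agrees with~\cite{Pu} and with the proofs in~\cite{Sun}; the coefficient is inverted in the statement of \cite[Theorem~1]{Sun}. Part (a) is a short consequence of the known asymptotics of the probability of connectedness~\cite{St1,HS}. We include it because (b) and (c) use it.

The main estimate of the paper is the following.

\begin{theorem}\label{laplace}
For every $A\ge2$ there are $\delta_0>0$ and $C<\infty$ such that, for all $c\in[1/A,A]$, $n\ge2A$ and $\|f\|\le\delta_0$,
\[
\Big|\log\E e^{F_n(f)}-n\Lambda_c(f)-\log\Pi_n(f)\Big|\le C\|f\|.
\]
\end{theorem}

\subsection{A tilted exploration of the graph}
The compound Poisson process of~\cite{Sun} has jumps with exponential moments only away from the critical point. We work instead with the recursion obtained by removing the component of one vertex. An explicit function solves this recursion approximately, and the ratio between the true and the approximate solutions is an expectation along a decreasing Markov chain. The jumps of this chain are close to an exact family of ballot laws with Borel parameter $b$. The error in each step is proportional to $\|f\|$, and the expected sum of the errors is $O(\|f\|)$, wherever the chain starts.

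The ballot laws are a form of the classical martingale identities for the final size of an epidemic; see Ball~\cite{Ba}. R\'ath~\cite{Rath} used a related identity to study the giant component. The errors are summed by Khas'minskii's argument, and we pass from Laplace transforms to probabilities by Cram\'er's change of measure.

\subsection{The critical correction}
The parameter $b$ measures the position of the tilted graph relative to the phase transition. The factor $\Pi_n$ reflects the fact that there are about $1/(4k)$ unicyclic components of size $k$, for $1\ll k\ll\eta^{-2}$. It cannot be omitted. For example, take $c=1$ and $X_n=(C_n,t_n(1))$, and choose $\alpha$ such that the tilt $f_\alpha=s_1+s_2\mathbf 1_{\{1\}}$ keeps $b$ equal to $1$. Then $\Pi_n(f_\alpha)\sim n^{(e^{s_1}-1)/6}$, which is unbounded if $1/\log n\ll s_1\ll1$.

\subsection*{Outline of the paper}
Section~\ref{sec:chain} constructs the chain and reduces Theorem~\ref{laplace} to two propositions. Section~\ref{sec:step} collects estimates on a single step. The propositions are proved in Section~\ref{sec:sub} for sub-critical states and in Section~\ref{sec:sup} for critical and super-critical states. Theorems~\ref{main} and~\ref{giant} are proved in Section~\ref{sec:prob}. Section~\ref{sec:disc} contains some remarks.

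\subsection*{Notations}
We write $\N^+=\{1,2,\dots\}$. The relation $a\sim a'$ means $a/a'\to1$, and $a\asymp a'$ means that the ratio is bounded above and below by positive constants. The positive constants $C$ and $\kappa$ may change from line to line. They depend only on $A$ and, in Section~\ref{sec:prob}, on the fixed test functions. We put
\[
p=c/n,\qquad \ell=-\log(1-p),\qquad z_k=e^{f(k)},\qquad \delta=\|f\|.
\]
Theorem~\ref{laplace} is trivial for bounded $n$, so we assume that $\ell$ and $\delta$ are small in terms of $A$. Finally, $\mu_k$ is the probability that $G(k,p)$ is connected.

\section{The tilted exploration process}\label{sec:chain}

In this section we define the approximate solution of the recursion and the associated chain, and we deduce Theorem~\ref{laplace} from two estimates on this chain.

\subsection{The free energy}
Let $\beta_b(k):=kh_b(k)$ be the Borel weights, for $0\le b\le3A$. Their total mass is $T(b)/b$. For $b<1$, their first two moments are $(1-b)^{-1}$ and $(1-b)^{-3}$. We have
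\begin{equation}\label{borel}
\beta_b(k)=\frac{(be^{1-b})^k}{b\sqrt{2\pi k^3}}\big(1+O(1/k)\big),\qquad
\partial_b\big(b\beta_b(k)\big)=(1-b)k\beta_b(k).
\end{equation}
For $b\ge1/2$ we have $-\log(be^{1-b})\asymp(1-b)^2$. We shall often use the bound
\begin{equation}\label{sum}
\sum_kk^{a-3/2}e^{-\kappa k\eps^2}\le C\eps^{1-2a}\qquad\text{for fixed }a>1/2 .
\end{equation}
For $b\ge1/2$, the ratio $|\partial_b^j\beta_b(k)|/\beta_b(k)$ is at most $C(1+k|1-b|)$ if $j=1$, and at most $C(\sqrt k+k|1-b|)^j$ if $j=2,3$. For $b\le1/2$ all derivatives are uniformly summable. Hence $\sum_k|\partial_b^j\beta_b(k)|\le C|1-b|^{1-j}$ for $j=1,2,3$. Define
\begin{gather*}
Y(b):=1+\sum_k(z_k-1)\beta_b(k),\qquad U(b):=bY(b),\\
D(b):=U(b)-b,\qquad\Gamma(b):=b\sum_k(z_k-1)h_b(k).
\end{gather*}
Then $Y$ and $D$ are $C\delta$-Lipschitz, $|Y-1|\le C\delta$, and for $b\ne1$,
\begin{equation}\label{deriv}
|Y^{(j)}(b)|+|D^{(j)}(b)|\le C\delta|1-b|^{1-j},\qquad j=1,2,3.
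\end{equation}
So $U$ has an inverse $u\mapsto b(u)$ on $[0,2A]$, with slopes between $1/2$ and $2$. Equation~\eqref{defb} reads $U(b)=c$. The functions $D$ and $\Gamma$ depend on $b$ only through $be^{-b}$, and $\Gamma'=(1/b-1)D$. Put
\[
\phi(u):=\Gamma(b)+u\log\frac ub-(u-b)-\frac{(u-b)^2}{2}\qquad\text{at }b=b(u),
\]
with $\phi(0)=0$, so that $\Lambda_c(f)=\phi(c)/c$. The partial derivative of the right-hand side in $b$ is $(1/b-1)(U(b)-u)$, which vanishes at $b(u)$. Therefore
\begin{equation}\label{phiprime}
\phi'(u)=H\big(u,Y(b(u))\big),\qquad H(v,y):=\log y-v+v/y.
\end{equation}

\begin{lemma}\label{smooth}
Let $\nu_f(k):=(b/c)e^{f(k)}h_b(k)$, with $b=b(c,f)$. The derivative of $\Lambda_c$ at $f$ in the direction $g$ is $\langle g,\nu_f\rangle$. If $\|f\|$ and $\|f+g\|$ are at most $\delta'\le\delta_0$, then $|b(c,f+g)-b(c,f)|\le C\|g\|$, and for bounded $\tilde g$,
\begin{gather*}
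\langle\tilde g,\nu_{f+g}-\nu_f\rangle=\Sigma_c(g,\tilde g)+O(\delta'\|g\|\|\tilde g\|),\\
\Lambda_c(f+g)=\Lambda_c(f)+\langle g,\nu_f\rangle+\tfrac12\Sigma_c(g,g)+O(\delta'\|g\|^2).
\end{gather*}
Moreover, $\Sigma_c(g,g)>0$ for every bounded $g\ne0$.
\end{lemma}

\begin{proof}
Subtracting the equations~\eqref{defb} for $f+g$ and for $f$ gives
\[
b(c,f+g)-b(c,f)=-c\langle g,\beta_c\rangle+O(\delta'\|g\|).
\]
The formula for the derivative follows from the stationarity in $b$ noted above. Since $\partial_b(bh_b)=(1-b)\beta_b$, we obtain
\[
\nu_{f+g}-\nu_f=gh_c+(c-1)\langle g,\beta_c\rangle\beta_c
\]
up to an error $O(\delta'\|g\|)$ in total variation. This is the first expansion, and integration gives the second.

Positivity is clear for $c\ge1$. For $c<1$ it follows from the Cauchy--Schwarz inequality and $\sum k^2h_c(k)=(1-c)^{-1}$. The inequality is strict because $g(k)$ is not proportional to $k$.
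\end{proof}

The Lipschitz inverse function theorem now shows that $f_\alpha$ is well defined, that $\|f_\alpha\|\asymp|\alpha-\bar\alpha|$, and that
\[
I(\alpha)=\tfrac12(\alpha-\bar\alpha)\cdot\Sigma^{-1}(\alpha-\bar\alpha)+O(|\alpha-\bar\alpha|^3).
\]

\subsection{The ballot laws}
For $1\le k\le m\le n$ we use the abbreviations
\[
u=m\ell,\qquad b=b_m=b(u),\qquad y=Y(b)=u/b,\qquad t=k\ell .
\]
The component of a given vertex in $G(m,p)$ has size $k$ with probability
\[
\pi_m(k)=\binom{m-1}{k-1}\mu_k\,e^{-t(m-k)}.
\]
Take $k-1$ independent variables $\xi_i$ with $\P(\xi_i\le j)=(1-e^{-\ell j})/(1-e^{-t})$ for $1\le j\le k$. Let $B_k$ be the probability that $\#\{i:\xi_i\le j\}\ge j$ for all $j<k$. Breadth-first search gives $\mu_k=(1-e^{-t})^{k-1}B_k$; see \cite[Theorem~1.1]{HS}.

Put $q_k:=(1-e^{-t})/y$ and $y_t:=1+(y-1)e^t$. As $\delta$ is small, $q_k\le1-\kappa$ and $y_t\ge1/2$. Define
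\begin{equation}\label{ballot}
\hpi_m(k):=B_k\,\P\big(\Bin(m-1,q_k)=k-1\big)=\pi_m(k)\,y_t^{\,m-k}\,y^{1-m},
\end{equation}
and $\hpi_m(k):=0$ for $k>m$.

This is a probability distribution. To see it, take $m-1$ independent variables with $\P(\xi_i\le j)=q_j$ for $j\le m$, and let $K\le m$ be the first $j\ge1$ such that $\#\{i:\xi_i\le j\}<j$. The event $K=k$ means that exactly $k-1$ of the variables are at most $k$, and that these satisfy the condition defining $B_k$. Their conditional law does not depend on $y$. Thus $K$ has law $\hpi_m$.

\subsection{The chain}
For $a\in[1/2,1)$, let
\[
\vartheta(a):=\frac14\sum_{k}\frac{z_k-1}{k}(ae^{1-a})^k-\frac12\log U'(a).
\]
By~\eqref{deriv} and direct summation,
\begin{equation}\label{theta}
\begin{gathered}
|\vartheta^{(j)}(a)|\le C\delta(1-a)^{-j}\qquad(j=1,2),\\
\vartheta(a)=\frac14\sum_{k\le(1-a)^{-2}}\frac{z_k-1}{k}+O(\delta).
\end{gathered}
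\end{equation}
For $0\le m\le n$, our approximate solution is
\[
V_m:=\exp\big(\ell^{-1}\phi(m\ell)+\vartheta(1-\eta_m)\big),\qquad
\eta_m:=\min\big\{\tfrac12,\max\{|b_m-1|,\ell^{1/3}\}\big\}.
\]
For $m\ge1$, set
\[
R_m:=\sum_{k\le m}\pi_m(k)z_k\frac{V_{m-k}}{V_m},\qquad \mathsf p_m(k):=\frac{\pi_m(k)z_kV_{m-k}}{R_mV_m}.
\]
Let $(M_i)_{i\ge0}$ be the Markov chain that jumps from $m$ to $m-k$ with probability $\mathsf p_m(k)$ and stops at $0$. We assign to each state $m\ge1$ the weight
\[
e_m:=\begin{cases}
\ell&\text{if }b_m\le3/4,\\
\ell\eta_m^{-2}\big(\eta_m+\sqrt{\ell/\eta_m^3}\,\big)&\text{if }3/4<b_m\le1-\ell^{1/3},\\
\eta_m&\text{if }b_m>1-\ell^{1/3}.
\end{cases}
\]

\begin{prop}\label{onestep}
For $1\le m\le n$, we have $|R_m-1|\le C\delta e_m$.
\end{prop}

\begin{prop}\label{occup}
For every starting point $M_0\le n$, the sum $\mathcal E:=\sum_{i:M_i\ge1}e_{M_i}$ has expectation at most $C$.
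\end{prop}

\subsection{Proof of Theorem~\ref{laplace}}
Let $Z_m$ be the expectation of $\prod z_{|\mathcal C|}$, the product being over the components $\mathcal C$ of $G(m,p)$. Then $Z_0=1$ and $Z_m=\sum_k\pi_m(k)z_kZ_{m-k}$. By induction, for the chain started at $m$,
\[
\frac{Z_m}{V_m}=\frac1{V_0}\,\E\prod_{i:M_i\ge1}R_{M_i}.
\]
By Proposition~\ref{onestep}, the product lies between $e^{-C\delta\mathcal E}$ and $e^{C\delta\mathcal E}$. Expand $\mathcal E^j$, order the $j$ times, and apply the Markov property and Proposition~\ref{occup} $j$ times. This gives $\E\mathcal E^j\le j!\,C^j$, so $\E e^{C\delta\mathcal E}\le1+C'\delta$. Jensen's inequality gives the corresponding lower bound. Since $\log V_0=O(\delta)$, we conclude that
\begin{equation}\label{ZV}
|\log(Z_m/V_m)|\le C\delta,\qquad0\le m\le n.
\end{equation}
Finally, $n\ell=c+O(1/n)$, and $\phi(u)/u$ is $C\delta$-Lipschitz on $[1/A,2A]$. Hence $\ell^{-1}\phi(n\ell)=n\Lambda_c(f)+O(\delta)$. Also $\eta_n\asymp\eta$, so~\eqref{theta} gives $\vartheta(1-\eta_n)=\log\Pi_n(f)+O(\delta)$.\qed

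\section{Asymptotic behaviour of one step}\label{sec:step}

Here we estimate the ballot law $\hpi_m$ and its discrepancy from $\mathsf p_m$. Put $\gamma:=b-T(b)$. Thus $\gamma=0$ if $b\le1$. If $b>1$, then $\gamma\asymp b-1\asymp1-T(b)$ and $T(b)=be^{-\gamma}$. Set
\[
N(k):=\begin{cases}k(1-b+t)^2&\text{if }b\le1,\\ k(t-\gamma)^2&\text{if }b>1,\end{cases}
\qquad\omega(k):=k^{-3/2}+\ell^2k^{3/2}.
\]

\subsection{Basic estimates}
We use a result of van der Hofstad and Spencer \cite[Theorems~1.2--1.4]{HS}, in whose notation $B_k$ is $\Pr[\mathrm{TREE}]$:
\begin{equation}\label{HS}
B_k\sim1-(1+t)e^{-t}\qquad\text{if $kt^2\to\infty$ and $t$ is bounded.}
\end{equation}

\begin{lemma}\label{Bk}
For $t\le2A$, we have $B_k\ge1/k$, $B_k\asymp1/k+t^2$, and
\[
kB_k\ge\exp\big(\sqrt{\pi/8}\,\ell k^{3/2}-C(t+kt^2)\big).
\]
\end{lemma}

\begin{proof}
The variables $\xi_i$ decrease stochastically as $\ell$ grows, so $B_k$ increases with $\ell$. Its limit as $\ell\to0$ is $1/k$, by Cayley's formula. By~\eqref{HS}, there is a constant $a$ such that $B_k\asymp t^2$ whenever $kt^2\ge a$. If $kt^2<a\le k$, increasing $\ell$ until $kt^2=a$ shows that $B_k\le C/k$. For $k<a$ this bound is trivial.

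There are $k^{k-2}(\sqrt{\pi/8}\,k^{3/2}+O(k))$ connected unicyclic graphs on $k$ labelled vertices~\cite{Re}. Let $x$ be $\ell k^{2-k}$ times this number. Counting only trees and unicyclic graphs gives
\[
\mu_k\ge k^{k-2}p^{k-1}(1-p)^{\binom k2-k+1}(1+x).
\]
The last assertion follows from $1+x\ge e^{x-x^2/2}$ and $(1-e^{-t})^{k-1}=t^{k-1}e^{-kt/2+O(t+kt^2)}$.
\end{proof}

\begin{lemma}\label{law}
\begin{enumerate}
\item[(a)] If $b\ge1/(2A)$, then for $1\le k\le m$,
\[
\kappa\,\omega(k)e^{-CN(k)}\le\hpi_m(k)\le C\omega(k)e^{-\kappa N(k)}.
\]
\item[(b)] If $b\ge1/2$, then $\hpi_m(k)\ge\beta_b(k)(1+\ell d_k-C\chi_k)$ for all $k\ge1$, where
\[
d_k:=\sqrt{\pi/8}\,k^{3/2}-\tfrac12(1-b)k^2,\qquad\chi_k:=t+(1-b)^2kt+kt^2.
\]
\item[(c)] If $b\le3/4$, then $\hpi_m(k)\le Ce^{-\kappa k}$ and $\sum_k|\hpi_m(k)-\beta_b(k)|\le C\ell$.
\item[(d)] If $b\ge1+\ell^{1/3}$, then the integers $k$ with $\gamma\le t\le\gamma+\sqrt{\ell/\gamma}$ satisfy $N(k)\le C$, and their total $\hpi_m$-mass is at least $\kappa\gamma$.
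\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\KL(a\|q)$ be the relative entropy of two Bernoulli laws. It lies between $(a-q)^2/(2\max\{a,q\})$ and $(a-q)^2/(q(1-q))$. By Stirling's formula,
\[
\P(\Bin(M,q)=j)\asymp\big(1+j(M-j)/M\big)^{-1/2}e^{-M\KL(j/M\|q)}.
\]
Take $M=m-1$, $j=k-1$ and $q=q_k$. Then $Mq\asymp k$ and
\[
Mq-j=k\Big(b\,\frac{1-e^{-t}}t-1\Big)+O(1).
\]
The bracket has derivative $\asymp-1$ in $t$. It tends to $b-1$ as $t\to0$, and it vanishes at $t=\gamma$ if $b>1$. So $M\KL(j/M\|q)$ lies between $\kappa N(k)-C$ and $CN(k)+C$.

The prefactor is always at least $k^{-1/2}$. It is at most $Ck^{-1/2}$ unless $k/m$ is close to $1$. In that case $q_k\le1-\kappa$ forces $N(k)\ge\kappa k$, and the exponential absorbs the difference. We conclude by Lemma~\ref{Bk}.

(b) We start from the identity
\begin{equation}\label{ratio}
\frac{\hpi_m(k)}{\beta_b(k)}=kB_k\prod_{i<k}\Big(1-\frac im\Big)\Big(\frac{1-e^{-t}}t\Big)^{k-1}e^{bk}(1-q_k)^{m-k}.
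\end{equation}
Here $m\asymp1/\ell$. Suppose that $t$ is below a small constant $t_0$. Up to $O(t+kt^2)$, the factors following $kB_k$ have total logarithm
\[
-\frac{k^2}{2m}-\frac{kt}2+\Big(\frac{bkt}2+\frac{bk^2}m-\frac{b^2k^2}{2m}\Big)=-\frac{(1-b)kt}2-\frac{(1-b)^2k^2}{2m}.
\]
By Lemma~\ref{Bk}, the ratio~\eqref{ratio} is at least $\exp(\ell d_k-C\chi_k)\ge1+\ell d_k-C\chi_k$. For $t\ge t_0$, the claimed lower bound is negative if $C$ is large.

(c) The binomial law in~\eqref{ballot} has mean at most $bk\le3k/4$, so the first claim is a Chernoff bound. In~\eqref{ratio}, use $kB_k\ge1$ and $(1-q_k)^m\ge e^{-bk-Ckt}$. This gives
\[
\hpi_m(k)\ge\beta_b(k)\Big(1-\frac{k(k-1)}{2m}-C\ell k^2\Big),
\]
which also holds for $k>m$. Now $\sum_k k(k-1)\beta_b(k)\le Cb$ and $b/m\le C\ell$. Hence $\sum_k(\beta_b-\hpi_m)_+\le C\ell$. Both laws have mass one, and the second claim follows.

(d) We have $u-\gamma=U(T(b))\ge\kappa$, so these integers are at most $m$. There are at least $\kappa(\ell\gamma)^{-1/2}$ of them. Each has $t\asymp\gamma$, $N(k)\le C$ and $\omega(k)\ge\ell^{1/2}\gamma^{3/2}$. Apply (a).
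\end{proof}

\subsection{The discrepancy}
By~\eqref{ballot}, we have $\pi_m(k)V_{m-k}/V_m=y^{-1}\hpi_m(k)e^{W(k)}$, where
\begin{gather*}
W(k):=\ell^{-1}w(t)+\vartheta(1-\eta_{m-k})-\vartheta(1-\eta_m),\\
w(t):=\phi(u-t)-\phi(u)-(u-t)\log y_t+u\log y.
\end{gather*}
Since $\hpi_m$ has mass one and $y=Y(b)$, it follows that
\begin{equation}\label{split}
y(R_m-1)=\sum_k(z_k-1)\big(\hpi_m(k)-\beta_b(k)\big)+\sum_{k\le m}z_k\hpi_m(k)\big(e^{W(k)}-1\big).
\end{equation}

\begin{lemma}\label{W}
For $1\le k\le m\le n$,
\begin{align}
|W(k)|&\le C\delta\big(1+N(k)\big),\label{W1}\\
|W(k)|&\le C\delta\Big(kt(\eta_m+t)+\frac{t}{\min\{\eta_m,\eta_{m-k}\}}\Big).\label{W2}
\end{align}
If $3/4<b\le1-\ell^{1/3}$ and $\eps=1-b$, then $W(k)=W_0(k)+O\big(\delta(kt^2+t^2/\eps^2)\big)$, where
\[
W_0(k):=\frac{w''(0)}2kt-\frac{\vartheta'(b)}{U'(b)}t\qquad\text{and}\qquad w''(0)=\eps-\frac{\eps}{U'(b)}+O(\delta\eps^2).
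\]
\end{lemma}

\begin{proof}
Let $\Delta(t):=y_t-Y(b(u-t))$, a $C\delta$-Lipschitz function. By~\eqref{phiprime},
\[
w'(t)=H(u-t,y_t)-H\big(u-t,Y(b(u-t))\big).
\]
Since $\partial_yH(v,y)=(y-v)/y^2$, the mean value theorem gives
\begin{equation}\label{wprime}
w'(t)=\Big(\frac{1-b}y+O(t)\Big)\Delta(t).
\end{equation}

Clearly $w(0)=\Delta(0)=0$. We claim that also $w(\gamma)=\Delta(\gamma)=0$. Indeed, $D$ and $\Gamma$ take the same values at $b$ and at $T=T(b)$. Hence $b(u-\gamma)=T$, and
\[
y_\gamma=1+e^\gamma D(b)/b=1+D(T)/T=Y(T).
\]
This is $\Delta(\gamma)=0$, and the definition of $\phi$ then gives $w(\gamma)=0$. Integrating~\eqref{wprime} from $0$ or from $\gamma$, we obtain
\[
|w(t)|\le C\delta\min\{t,|t-\gamma|\}^2\,(|1-b|+t).
\]
This is at most $C\delta\ell N(k)$; when $b>1$, consider $t\le\gamma/2$ and $t\ge\gamma/2$ separately.

By~\eqref{theta}, the remaining part of $W(k)$ is at most $C\delta|\log(\eta_{m-k}/\eta_m)|$ in absolute value. Also $|\eta_{m-k}-\eta_m|\le2t$. This proves~\eqref{W2}.

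For~\eqref{W1}, suppose first that $|t-\gamma|\le\kappa\eta_m$ with $\kappa$ small. Then $\eta_{m-k}\asymp\eta_m$, because $b(u-\gamma)=T$ and $|1-T|\asymp|1-b|$. Otherwise $|t-\gamma|\ge\kappa' t$, so $N(k)\ge\kappa'' t^3/\ell$. The logarithm is then at most $2t\ell^{-1/3}\le C(1+N(k))$.

Now let $3/4<b\le1-\ell^{1/3}$. By~\eqref{deriv}, $\Delta(t)=\Delta'(0)t+O(\delta t^2/\eps)$, with $\Delta'(0)=y-1+Y'(b)/U'(b)$. So~\eqref{wprime} gives $w'(t)=w''(0)t+O(\delta t^2)$, with $w''(0)=\eps\Delta'(0)/y$. Since $U'=y+bY'$, we have $\Delta'(0)=y(1-1/U')+\eps Y'/U'$, which yields the stated value of $w''(0)$.

It remains to expand the increment of $\vartheta$. For $t\le1/8$ we have $1-\eta_{m-k}=b(u-t)$. Taylor's formula, with~\eqref{deriv} and~\eqref{theta}, shows that the increment is $-t\vartheta'(b)/U'(b)+O(\delta t^2/\eps^2)$. For $t>1/8$, the increment and the linear term are both $O(\delta t/\eps)=O(\delta t^2/\eps^2)$.
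\end{proof}

Once Proposition~\ref{onestep} is known at a state $m$, Lemma~\ref{law}(a) and~\eqref{W1} show that
\begin{equation}\label{plow}
\mathsf p_m(k)\ge\kappa\hpi_m(k)\ge\kappa'\omega(k)\qquad\text{if $b\ge1/2$ and $N(k)=O(1)$.}
\end{equation}

\section{Proofs in the sub-critical regime}\label{sec:sub}

This section treats the states with $b\le1-\ell^{1/3}$. For these states, $\eta_{m-k}\ge\eta_m$.

\subsection{On the error in one step}
\begin{proof}[Proof of Proposition~\ref{onestep} for $b\le3/4$]
By Lemma~\ref{law}(c), the first sum in~\eqref{split} is $O(\delta\ell)$. By Lemma~\ref{W}, $|W(k)|\le C\delta\min\{\ell k^2,k\}$. Since $\hpi_m(k)\le Ce^{-\kappa k}$, the second sum is $O(\delta\ell)$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{onestep} for $3/4<b\le1-\ell^{1/3}$]
Put $\eps=1-b$ and $\zeta=\ell/\eps^3\le1$, so that $e_m=\eps\zeta(\eps+\zeta^{1/2})$. We drop the indices of $\hpi_m$ and $\beta_b$.

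\emph{The first sum in~\eqref{split}.} By~\eqref{borel} and~\eqref{sum},
\[
\sum_k\beta(k)\chi_k\le C(\ell/\eps+\ell^2/\eps^5)\le Ce_m
\]
and
\[
\sum_k\beta(k)d_k=\frac1{4b}\sum_k(be^{1-b})^k-\frac1{2\eps^2}+O\big(\log(1/\eps)\big)=O(1/\eps).
\]
By Lemma~\ref{law}(b), the sequence $\hpi-\beta(1+\ell d-C\chi)$ is non-negative. Since $\hpi$ and $\beta$ both have mass one, its sum is $O(e_m)$. Therefore
\begin{equation}\label{tv}
\sum_k\big|\hpi(k)-\beta(k)(1+\ell d_k)\big|\le Ce_m,\qquad\sum_k|\hpi(k)-\beta(k)|\le C\eps\zeta .
\end{equation}
So the first sum equals $\ell\sum_k(z_k-1)\beta(k)d_k+O(\delta e_m)$.

\emph{The second sum in~\eqref{split}.} Write $x=k\eps^2$. Lemma~\ref{W} gives
\[
|W|+|W_0|\le C\delta\zeta(x+x^3),\qquad|W-W_0|\le C\delta\zeta^2(x^2+x^3).
\]
By Lemma~\ref{law}(a) and~\eqref{W1}, both $\hpi(k)e^{|W(k)|}$ and $\beta(k)$ are at most $Ck^{-3/2}e^{-\kappa x}$. By~\eqref{sum}, their sums against any fixed power $x^j$ with $j\ge1$ are $O(\eps)$. Thus we may replace $e^W-1$ by $W_0$ at a cost $O(\delta\eps\zeta^2)$. We may then replace $\hpi$ by $\beta$: by the Cauchy--Schwarz inequality and~\eqref{tv}, this costs at most $C(\eps\zeta)^{1/2}(\delta^2\zeta^2\eps)^{1/2}=C\delta\eps\zeta^{3/2}$.

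Setting $S_j:=\sum_kz_kk^j\beta(k)$, we have shown that $y(R_m-1)=\ell\,\Xi+O(\delta e_m)$, where
\[
\Xi:=\sum_k(z_k-1)\beta(k)d_k+\frac{w''(0)}2S_2-\frac{\vartheta'(b)}{U'(b)}S_1 .
\]

\emph{The cancellation.} For $b<1$ we have $U(b)=\sum_kz_kb\beta(k)$. By~\eqref{borel}, $U'=\eps S_1$ and $bU''=\eps^2S_2-S_1$. Let $Q:=\sum_k(z_k-1)(be^{1-b})^k$, which is $O(\delta/\eps^2)$. Then
\begin{align*}
\sum_k(z_k-1)\beta(k)d_k&=\frac Q4-\frac{\eps S_2}2+\frac1{2\eps^2}+O(\delta/\eps),\\
\frac{w''(0)}2S_2&=\frac{\eps S_2}2-\frac{S_2}{2S_1}+O(\delta/\eps),\\
\frac{\vartheta'(b)}{U'(b)}S_1=\frac{b\vartheta'(b)}{\eps}+\vartheta'(b)&=\frac Q4-\frac{S_2}{2S_1}+\frac1{2\eps^2}+O(\delta/\eps).
\end{align*}
Hence $\Xi=O(\delta/\eps)$. Since $\ell/\eps\le e_m$, the proof is complete.
\end{proof}

\subsection{On the accumulated error}
\begin{proof}[Proof of Proposition~\ref{occup}, sub-critical states]
The chain makes at most $n$ steps, so the states with $b\le3/4$ contribute at most $n\ell\le C$.

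Split the other sub-critical states into blocks on which $\eps\le1-b_m<2\eps$, where $\eps=2^j\ell^{1/3}\le1/4$ and $j\ge0$. Such a block is an interval of length at most $C\eps/\ell$. From any of its states, \eqref{plow} gives $\mathsf p_m(k)\ge\kappa k^{-3/2}$ for $k\le\eps^{-2}$. So the jump, truncated at $\eps^{-2}$, has mean at least $\kappa/\eps$. On the other hand, the truncated jumps made from the block add up to at most $C\eps/\ell+\eps^{-2}\le C'\eps/\ell$.

The expected number of visits to the block is therefore at most $C\eps^2/\ell$. The block contributes at most $C(\eps+\sqrt{\ell/\eps^3})$ to $\E\mathcal E$, and these bounds have a bounded sum over $j$.
\end{proof}

\section{Proofs in the critical and super-critical regimes}\label{sec:sup}

We turn to the set $\mathcal S$ of states with $b>1-\ell^{1/3}$. For $m\in\mathcal S$, we have $e_m=\eta_m\ge\ell^{1/3}$ and $|1-b|\le C\eta_m$.

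\subsection{On the error in one step}
\begin{proof}[Proof of Proposition~\ref{onestep} for $m\in\mathcal S$]
For $k\le\eta_m^{-2}$ we have
\[
\ell|d_k|+\chi_k\le C(k^{3/2}\eta_m^3+k\eta_m^2)\le C'k\eta_m^2.
\]
Since $\beta_b(k)\le Ck^{-3/2}$, Lemma~\ref{law}(b) gives
\[
\sum_k(\beta_b-\hpi_m)_+\le C\sum_kk^{-3/2}\min\{1,k\eta_m^2\}\le C\eta_m .
\]
The mass of $\beta_b$ is at least $1-C\eta_m$. Hence $\sum_k|\hpi_m-\beta_b|\le C\eta_m$, and the first sum in~\eqref{split} is $O(\delta\eta_m)$.

In the second sum, the terms with $k\le\eta_m^{-2}$ satisfy $\hpi_m(k)\le Ck^{-3/2}$. By~\eqref{W2}, they also satisfy $|W(k)|\le C\delta k\eta_m^2$. They contribute $O(\delta\eta_m)$. By~\eqref{W1} and Lemma~\ref{law}(a), the other terms contribute at most
\[
C\delta\sum_{k>\eta_m^{-2}}k^{-3/2}+C\delta\sum_k\ell^2k^{3/2}e^{-\kappa N(k)}.
\]
The first of these series is $O(\eta_m)$. In the second, the terms with $|t-\gamma|\ge t/2$ have $N(k)\ge\ell^2k^3/4$, so they add up to $O(\ell^{1/3})$. The remaining terms have $t\asymp\gamma$ and $N(k)\ge\kappa\ell\gamma(k-\gamma/\ell)^2$. They add up to at most
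\[
C\ell^2(\gamma/\ell)^{3/2}\big(1+(\ell\gamma)^{-1/2}\big)\le C\gamma\le C'\eta_m.\qedhere
\]
\end{proof}

\subsection{On the accumulated error}
\begin{proof}[Proof of Proposition~\ref{occup}, states in $\mathcal S$]
The chain leaves $\mathcal S$ at most once. So it suffices to show that, from any $m\in\mathcal S$, it leaves $\mathcal S$ in one step with probability at least $\kappa e_m$.

Choose a constant $a\ge1$ such that $b\ge1+a\ell^{1/3}$ implies $T(b)\le1-\ell^{1/3}$. For such $b$, every jump with $t\ge\gamma$ leaves $\mathcal S$, because $b(u-\gamma)=T(b)$. By Lemma~\ref{law}(d) and~\eqref{plow}, these jumps have probability at least $\kappa\gamma\ge\kappa'\eta_m$.

If $b<1+a\ell^{1/3}$, consider the jumps with $2(a+1)\le t\ell^{-1/3}\le4(a+1)$. They leave $\mathcal S$ and satisfy $N(k)\le C$. By~\eqref{plow}, their probability is at least $\kappa\ell^{1/3}\ge\kappa'\eta_m$.
\end{proof}

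This completes the proof of Theorem~\ref{laplace}.

\section{From the Laplace transform to probabilities}\label{sec:prob}

Let $\P_f$ be the law with density $e^{F_n(f)}/\E e^{F_n(f)}$ with respect to $\P$. In this section, $f$ depends on $n$ and $\|f\|\to0$. By passing to subsequences, we may always assume that $c$ converges.

\subsection{On the component counts}
\begin{lemma}\label{clt}
If $\alpha-\bar\alpha\to0$, then under $\P_{f_\alpha}$ the vector $(X_n-n\alpha)/\sqrt n$ converges in law to the centred Gaussian vector with covariance $\Sigma_\infty$.
\end{lemma}

\begin{proof}
Let $f=f_\alpha$ and $g=n^{-1/2}\sum_i\theta_ig_i$, for a fixed $\theta\in\R^d$. Replacing $f$ by $f+g$ changes $b$ by $O(n^{-1/2})$, so it changes $\eta$ by a factor $1+o(1)$. Hence $\Pi_n(f+g)\sim\Pi_n(f)$. By Theorem~\ref{laplace} and Lemma~\ref{smooth},
\[
\log\E_fe^{F_n(g)}=n\Lambda_c(f+g)-n\Lambda_c(f)+o(1)=\sqrt n\,\theta\cdot\alpha+\tfrac12\theta\cdot\Sigma\theta+o(1).
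\]
Convergence of moment generating functions implies convergence in law.
\end{proof}

The next lemma uses the conditioned Poisson representation of~\cite{Sun}, but only for components of bounded size. For $r\in\N^+$ and $\theta:\N^+\to\R$, put
\[
[\theta]_r:=\min_{\tau\in\R}\ \max_{k\le r}\ \operatorname{dist}\big(\theta(k)-k\tau,2\pi\Z\big).
\]

\begin{lemma}\label{fourier}
Fix $r$. For large $n$, every $\theta$, and every event $\mathcal A$ determined by $(t_n(k))_{k>r}$,
\[
\big|\E_f[e^{iF_n(\theta)};\mathcal A]\big|\le C\,\P_f(\mathcal A)\,e^{-\kappa n[\theta]_r^2}+e^{-\kappa n}.
\]
\end{lemma}

\begin{proof}
Theorem~\ref{laplace} and Lemma~\ref{smooth} give the Chernoff bound $\P(t_n(1)\le nh_c(1)/2)\le e^{-\kappa n}$. The density of $\P_f$ is at most $e^{2n\|f\|}=e^{o(n)}$, so a bound of the same form holds under $\P_f$. We may therefore condition on $(t_n(k))_{k>r}$ and assume that $M:=\sum_{k\le r}kt_n(k)\ge\kappa n$.

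Whenever $\sum kj_k=n$, counting partitions of the vertex set gives
\[
\P\big(t_n(k)=j_k\text{ for all }k\big)=n!\prod_k\frac1{j_k!}\Big(\frac{\mu_k(1-p)^{k(n-k)/2}}{k!}\Big)^{j_k}.
\]
So the conditional law of $(t_n(k))_{k\le r}$ under $\P_f$ is that of independent Poisson variables $P_k$ conditioned on $\sum kP_k=M$. Their means are $\lambda_k=z_k\mu_k(1-p)^{k(n-k)/2}x^k/k!$, with $x>0$ arbitrary. Choose $x$ such that $\sum k\lambda_k=M$. Since $\mu_k\asymp n^{1-k}$ for $k\le r$, we get $x\asymp n$ and $\lambda_k\asymp n$.

Chebyshev's inequality for $\sum_{k\ge2}kP_k$ and Stirling's formula for $P_1$ give $\P(\sum kP_k=M)\ge\kappa n^{-1/2}$. By Fourier inversion, the conditional characteristic function has modulus at most
\[
C\sqrt n\int_{-\pi}^\pi\exp\Big(-\kappa n\sum_{k\le r}\operatorname{dist}(\theta(k)-k\tau,2\pi\Z)^2\Big)d\tau .
\]
Half of the exponent gives the factor $e^{-\kappa n[\theta]_r^2/2}$. In the other half we keep only the term $k=1$, and the resulting integral is $O(n^{-1/2})$.
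\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) By Theorem~\ref{laplace} and Lemma~\ref{smooth}, for fixed $\theta\in\R^d$,
\[
\frac1{a_n^2}\log\E\exp\Big(\frac{a_n}{\sqrt n}\,\theta\cdot(X_n-n\bar\alpha)\Big)=\frac12\theta\cdot\Sigma\theta+O\Big(\frac{a_n}{\sqrt n}+\frac{\log n}{a_n\sqrt n}\Big).
\]
The G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ} applies.

(c) Let $f=f_\alpha$. By Theorem~\ref{laplace},
\[
\P(X_n=n\alpha)\sim e^{-nI(\alpha)}\,\Pi_n(f)\,\P_f(X_n=n\alpha).
\]
Choose $r\ge2$ such that $r-1$ exceeds every $k$ for which $t_n(k)$ is a coordinate of $X_n$. For $\theta\in[-\pi,\pi]^d$, the function $g=\sum\theta_ig_i$ satisfies $g(r-1)=g(r)$. So a minimiser $\tau$ in the definition of $[g]_r$ is within $2[g]_r$ of $2\pi\Z$. Then each $g(k)$ with $k\le r$, and hence each $\theta_i$, is within $C[g]_r$ of $2\pi\Z$. Thus $[g]_r\ge\kappa|\theta|$. Fourier inversion, with Lemmas~\ref{clt} and~\ref{fourier} and dominated convergence, gives
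\begin{equation}\label{llt}
\P_f(X_n=n\alpha)\sim\big((2\pi n)^d\det\Sigma\big)^{-1/2}.
\end{equation}

(b) Write $f=f_\alpha=sg_1$ and $\sigma=\sqrt{n\Sigma}$. By Lemma~\ref{smooth}, $0\le s\to0$ and $s\sigma=x(1+o(1))$. Let $S=X_n-n\alpha$ and $G(v)=e^{-sv}\mathbf 1_{\{v\ge0\}}$. By Theorem~\ref{laplace},
\[
\P(X_n\ge n\alpha)\sim e^{-nI(\alpha)}\,\Pi_n(f)\,\E_fG(S).
\]
We must show that $\E_fG(S)\sim e^{x^2/2}\overline\Phi(x)$. Along subsequences on which $x$ converges, this follows from Lemma~\ref{clt}. So assume that $x\to\infty$, in which case the claim is $\E_fG(S)\sim(s\sigma\sqrt{2\pi})^{-1}$.

As $g_1$ is bounded and non-zero, there is an $r$ with $g_1(r)\ne rg_1(1)$. Hence $[\theta g_1]_r\ge\kappa|\theta|$ for all real $\theta$ in some interval $[-\theta_0,\theta_0]$. Let $\xi$ be an independent random variable with $\E|\xi|<\infty$ whose characteristic function is supported in this interval. By Lemmas~\ref{clt} and~\ref{fourier} and Fourier inversion, the density $\psi_n$ of $S+\xi$ satisfies
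\[
\sup_v\big|\sigma\sqrt{2\pi}\,\psi_n(v)-e^{-v^2/(2\sigma^2)}\big|\to0.
\]
Since $s\sigma\to\infty$, this gives $\E_fG(S+\xi)\sim(s\sigma\sqrt{2\pi})^{-1}$. It also shows that $S$ lies in any given unit interval with probability at most $C/\sigma$. The function $G$ has total variation $2$, so
\[
\E_f|G(S+\xi)-G(S)|\le C(1+\E|\xi|)/\sigma .
\]
This is $o(1/(s\sigma))$ because $s\to0$, and (b) follows.

It remains to consider $\Pi_n$. We have $|\log\Pi_n(f)|\le C\|f\|\log(2+1/\eta)$, which settles the first two cases. If $c=1$ and $f=sg_1$, then
\[
|b-1|\asymp|D(1)|=\Big|s\langle g_1,\beta_1\rangle+\frac{s^2}2\langle g_1^2,\beta_1\rangle+O(|s|^3)\Big|\ge\kappa s^2
\]
for small $s$. So $\log\Pi_n(f)=O(|s|\log(1/|s|))$, which tends to $0$.
\end{proof}

\subsection{On the largest component}
We work under the assumptions of Theorem~\ref{giant} and put $\eps=c-1$. Then $\rho\asymp1-T\asymp\eps$ and $v_c\asymp1/\eps$. We enlarge $A$ so that $T\ge2/A$. Note that $\hpi_m=\pi_m$ and $b_m=m\ell$ when $f=0$.

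\begin{lemma}\label{second}
Let $k\sim\rho n$ and $\|f\|\ll\eps$. Under the law of $G(n-k,p)$ tilted by $f$, the probability that some component has at least $k$ vertices tends to $0$.
\end{lemma}

\begin{proof}
Let $m=n-k$. Then $b_m=T+o(\eps)<1$, so $N(j)\ge\ell^2j^3$. Under the tilted law, the component of a given vertex has size $j$ with probability $\pi_m(j)z_jZ_{m-j}/Z_m$. By~\eqref{ZV}, this is at most $C\hpi_m(j)e^{W(j)}$. By Lemma~\ref{law}(a) and~\eqref{W1}, the expected number of components of size at least $k$ is at most $C\sum_{j\ge k}\ell j^{1/2}e^{-\kappa\ell^2j^3}$. This tends to $0$ because $\ell^2k^3\to\infty$.
\end{proof}

\begin{lemma}\label{tails}
For $L\ge1$,
\[
\P\big(|\Cmax-\rho n|\ge L\sqrt{nv_c}\big)\le Ce^{-\kappa L^2}+e^{-\kappa\eps^3n}.
\]
\end{lemma}

\begin{proof}
Take $f=0$. At the state $m=n$ we have $\gamma/\ell=\rho n+O(1)$. For $k\ge\rho n/2$, write $k=\rho n+r\sqrt{nv_c}$. Lemma~\ref{law}(a) gives
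\[
\P(\Cmax=k)\le\frac nk\pi_n(k)\le C\ell k^{1/2}e^{-\kappa N(k)}\le C(nv_c)^{-1/2}e^{-\kappa' r^2}.
\]
Summing over $|r|\ge L$ gives the first term.

It remains to bound $\P(\Cmax\le\rho n/2)$. Let $m_0=n-\kappa_0\eps n$. We take $\kappa_0$ so small that $\gamma\ge\frac34\ell\rho n$ at every state $m\in[m_0,n]$. For such $m$ and $k\le\rho n/2$, Lemma~\ref{law}(a) gives $\pi_m(k)\le Ck^{-3/2}e^{-\kappa\eps^2k}$. By Lemma~\ref{law}(d), the sizes $k>\rho n/2$ have total mass at least $\kappa\eps$. So for a small constant $a>0$, by~\eqref{sum},
\[
\sum_{k\le\rho n/2}\pi_m(k)e^{a\eps^2k}\le1-\kappa\eps+Ca\eps\le1.
\]
By induction on $m\le n$, the probability that all components of $G(m,p)$ have size at most $\rho n/2$ is at most $e^{-a\eps^2(m-m_0)}$. The case $m=n$ gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{giant}]
(a) Given that a set of $k$ vertices is a component, the rest of the graph is distributed as $G(n-k,p)$. So Lemma~\ref{second}, with $f=0$, gives
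\[
\P(\Cmax=k)\sim\E t_n(k)=\frac{B_k}{1-e^{-t}}\,\P\big(\Bin(n,1-e^{-t})=k\big).
\]
By~\eqref{HS}, the first factor is equivalent to $1-t/(e^t-1)\sim1-T$. By Stirling's formula, the second factor is equivalent to
\[
(2\pi n\rho(1-\rho))^{-1/2}\exp\big(-n\KL(k/n\,\|\,1-e^{-t})\big).
\]
For $r\sim\rho$, the derivative of $\KL(r\|1-e^{-cr})$ in $c$ is $O(|r-1+e^{-cr}|)=o(1)$. Since $n\ell=c+O(1/n)$, the exponent is $-nJ(k/n)+o(1)$.

(b) We have $J(\rho)=J'(\rho)=0$ and
\[
J''(r)=\frac1r\Big(1-\frac{cr}{e^{cr}-1}\Big)^2+\frac{(1-c(1-r))^2}{1-r}-c^2\Big(1-\frac r{1-e^{-cr}}\Big).
\]
For $r\sim\rho$, the first two terms are equivalent to $(1-T)^2/\rho$ and $(1-T)^2/(1-\rho)$, and the third is $o(\eps)$. Thus $J''(r)\sim1/v_c$.

Choose $L$ with $1+x\ll L\ll\sqrt{\eps^3n}$, and let $\alpha=\rho\pm x\sqrt{v_c/n}$. Consider $k=n\alpha\pm r\sqrt{nv_c}$ with $0\le r\le L$. Then $k\sim\rho n$, and uniformly in $r$,
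\[
nJ(k/n)-nJ(\alpha)=(1+o(1))(xr+r^2/2).
\]
Sum (a) over these $k$. The mesh $(nv_c)^{-1/2}$ is $o(1/(1+x))$, so the sum is equivalent to
\[
\frac{e^{-nJ(\alpha)}}{\sqrt{2\pi}}\int_0^\infty e^{-xr-r^2/2}\,dr=\overline\Phi(x)\,e^{x^2/2-nJ(\alpha)}.
\]
This quantity is at least $e^{-C(1+x)^2}$, so the values $r>L$ are negligible by Lemma~\ref{tails}. The MDP follows from the two tail estimates, since $nJ(\alpha)\sim x^2/2$ when $x\to\infty$.

(c) Let $x'=n\alpha-(g_i(k))_{i\le d}$, and let $\mathcal A$ be the event that $G(n-k,p)$ has a component of size at least $k$. Then
\[
\E t_n(k)\,\P(X'=x',\mathcal A^c)\le\P(\Cmax=k,X_n=n\alpha)\le\E t_n(k)\,\P(X'=x').
\]
So it suffices to prove that $\P(\mathcal A\mid X'=x')\to0$.

The graph $G(n-k,p)$ has parameter $c'=c(1-k/n)=T+o(\eps)$. The map $b\mapsto bh_b$ is Lipschitz in total variation, and $Th_T=ch_c$. Hence $(n-k)h_{c'}=(n/c)\,c'h_{c'}$ differs from $nh_c$ by $o(\eps n)$. The tilt $f$ that centres $X'$ at $x'$ therefore satisfies $\|f\|\ll\eps$.

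This tilt is a function of $X'$, so it does not change the conditional probability. Lemma~\ref{fourier} and Fourier inversion give
\[
\P_f(X'=x',\mathcal A)\le Cn^{-d/2}\,\P_f(\mathcal A)+e^{-\kappa n}.
\]
By Lemma~\ref{second} this is $o(n^{-d/2})$, whereas $\P_f(X'=x')\asymp n^{-d/2}$ by~\eqref{llt}.
\end{proof}

\section{Discussion: the random-cluster model and further questions}\label{sec:disc}

\subsection{Constant test functions}
For $f\equiv\log q$, the expectation $\E q^{C_n}$ is the partition function of the random-cluster model on the complete graph. Its exponential rate was found by Stepanov~\cite{St2} and by Bollob\'as, Grimmett and Janson~\cite{BGJ}. For $q$ near $1$, Theorem~\ref{laplace} determines it up to a bounded factor, through the critical window:
\[
\E q^{C_n}=e^{n\Lambda_c(\log q)}\,\eta^{-(q-1)/2}\,e^{O(|q-1|)}.
\]
For $c\le q$, we have $b=c/q$ and $\Lambda_c(\log q)=\log q-c(q-1)/(2q)$. Taking $c=1$ and letting $q\to1$ gives $\E C_n=n/2+\frac16\log n+O(1)$. This matches the known number of unicyclic components in the critical graph~\cite{JKLP}.

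\subsection{Further questions}
Theorems~\ref{main} and~\ref{giant} do not give a rate for the factors $1+o(1)$. A version of Theorem~\ref{laplace} for complex $f$ would be a natural way to obtain one. We have also not treated unbounded test functions, or test functions of large norm. The latter belong to the large deviation regime, where the tilted graph can have a discontinuous phase transition~\cite{BGJ}.

\end{document}
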